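\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\unitization}{\mathds 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}

\title[Schoenberg correspondence without independence]{Schoenberg correspondence and Fock space realization without independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Schoenberg correspondence and Sch\"urmann's representation theorem for noncommutative processes whose increments are merely spreadable. All such additive processes with continuous moments, and all such regular processes on an arbitrary dual semigroup, are classified by families of operator-valued Sch\"urmann triples and are realized on an associated Fock space. As an application, every positive multivariate universal product in the sense of Manzel \& Sch\"urmann has Fock spaces, described by one family of partial isometries, which carry all of its L\'evy processes.
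\end{abstract}

\maketitle

\section{Introduction}

Two theorems lie at the base of the theory of quantum L\'evy processes \cite{Sch93}. The \emph{Schoenberg correspondence} says which linear functionals generate a process. The \emph{representation theorem} says what the process looks like: it is built from creation, preservation, annihilation and time operators on a Fock space, with coefficients read off from the generator. Both were first proved for tensor independence. For the other independences on Muraki's list \cite{Mur03}, L\'evy processes live on dual semigroups \cite{BGSc05}, and the Schoenberg correspondence is due to Sch\"urmann \& Vo{\ss} \cite{ScVo14}. Gerhold \cite{Ger21} extended it to all positive $m$-$d$-universal products in the sense of Manzel \& Sch\"urmann \cite{MaSc17}. Fock space realizations, in contrast, have been obtained one independence at a time, starting from a Fock space which was known beforehand; see \cite{GSS92,BGSc04,Fra06,Vos13}. As pointed out in \cite{Ger21}, the multivariate setting lacks a quantum stochastic calculus, and the hope is expressed there that L\'evy processes might lead to Fock spaces.

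Moreover, some of the best known noncommutative processes, such as the $q$-Brownian motion of Bo\.zejko \& Speicher \cite{BoSp91} and the $q$-L\'evy processes of Anshelevich \cite{Ans01}, are not defined through a universal product at all. What they share with L\'evy processes is that their increments are \emph{spreadable}: the joint distribution of the increments over intervals $I_1<\dots<I_n$ depends only on the lengths of the intervals. Classically, this symmetry alone forces a L\'evy--Khintchine representation. By a theorem going back to B\"uhlmann, a stochastically continuous process on $\R_+$ with spreadable increments is a mixture of L\'evy processes \cite[Chapter~1]{Kal05}. On the noncommutative side, K\"ostler \cite{Koe10} proved a de Finetti theorem for spreadable sequences, Evans, Gohm \& K\"ostler \cite{EGK26} studied the underlying Hilbert space geometry, and Hasebe \& Lehner \cite{HaLe23} developed cumulants. The closest precursor of our results is the theorem of Gu\c{t}\u{a} \& Maassen \cite{GuMa02}, which describes by Fock spaces the generalized Brownian motions of \cite{BoSp96}, i.e., the case where moments are sums over unordered pair partitions.

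In this paper we show that both basic theorems need nothing like independence. Let $(X_t)_{t\ge0}$, $X_0=0$, be any selfadjoint process in a $*$-probability space with spreadable increments and continuous mixed moments. We prove that there are pre-Hilbert spaces $E_0\ni\Omega,E_1,E_2,\dots$ such that the process has the vacuum distribution of the operators
\begin{equation}\label{eq:intro}
\begin{split}
(X_tv)(\tau)={}&\sum_{s\in\tau,\ s<t}\bigl(\eta_{\tau,s}\,v(\tau\setminus s)+\rho_{\tau,s}\,v(\tau)\bigr)\\
&+\int_0^t\bigl(\eta_{\tau,s}^*\,v(\tau\cup s)+\psi_{\tau,s}\,v(\tau)\bigr)\,\mathrm ds
\end{split}
\end{equation}
acting on square integrable functions $\tau\mapsto v(\tau)\in E_{|\tau|}$ of a finite set $\tau\subset\R_+$. The coefficients depend only on the numbers of points of $\tau$ before and after $s$. They are unique if $\Omega$ is cyclic for them, and apart from the symmetry of $\rho_{\tau,s}$ and $\psi_{\tau,s}$ they are subject to no relation whatsoever. This is a complete classification of such processes. It is a special case of our main result, Theorem~\ref{thm:main}, which treats arbitrary dual semigroups. In that generality a growth condition, called regularity, is imposed, and some condition of this kind is necessary.

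L\'evy processes for positive $m$-$d$-universal products turn out to be regular automatically. Their coefficients split into an ordinary Sch\"urmann triple and a family of partial isometries which depends only on the product. This gives the representation theorem for all these independences at once, without any classification (Theorem~\ref{thm:universal}).

We proceed as follows. Section~\ref{sec:words} contains a finiteness property of dual semigroups. In Section~\ref{sec:generators} we define the generator of a spreadable process, and in Section~\ref{sec:positivity} we determine the structure of generators. The Fock space is constructed in Section~\ref{sec:fock}, where the main theorem is proved. Section~\ref{sec:universal} deals with universal products, and Section~\ref{sec:outlook} with examples and questions.

The idea is the following. Without independence, a single functional cannot determine the process, so we differentiate with respect to the lengths of $n$ intervals simultaneously. For additive processes this is how the partitioned cumulants of \cite{HaLe23} arise. We obtain a functional on words whose letters are located at points in time. Now cut such a word in two, as is done with pair partitions in \cite{GuMa02}. The times which occur on both sides of the cut play the role of particles. Positivity forces the value to be independent of how the remaining times on the left are interleaved with those on the right. Therefore these times can be integrated out separately on each side, and what is left is an inner product in a Fock space. The bookkeeping follows the kernel calculus of Maassen \cite{Maa85} and the triangular matrices of Belavkin \cite{Bel92}.

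\section{Words and dual semigroups}\label{sec:words}

Algebras are complex and need not be unital; $\sqcup$ is the free product and $\unitization$ the unitization. We write $[n]=\{1,\dots,n\}$, and $\tau\cup s$, $\tau\setminus s$ for adding or removing one point. Inner products are linear in the second argument.

For a $*$-algebra $A$ and a totally ordered set $S$ of \emph{sites}, put $A_S:=\unitization\bigsqcup_{s\in S}A$ and let $a_s$ be the copy of $a\in A$ at the site $s$. A \emph{word} is a product $a^1_{s_1}\cdots a^q_{s_q}$, where neighboring sites may be equal. Its \emph{support} is $\{s_1,\dots,s_q\}$. If $A^{\langle\sigma\rangle}$ denotes the span of the words with support $\sigma$, then
\[
A_S=\bigoplus_{\sigma\subset S\text{ finite}}A^{\langle\sigma\rangle},\qquad
A^{\langle\emptyset\rangle}=\C1,\qquad
A^{\langle\sigma\rangle}A^{\langle\sigma'\rangle}\subset A^{\langle\sigma\cup\sigma'\rangle}.
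\]
We denote the components of $x$ by $x^\sigma$ and abbreviate $A^{\langle n\rangle}:=A^{\langle[n]\rangle}$. A strictly increasing map $g$ between sets of sites induces a \emph{relabeling} $x\mapsto g(x)$.

For a finite set $Y\subset A$ and $r\in\N$, a \emph{$(Y,r)$-word} is a word with letters from $Y$ in which each site occurs at most $r$ times. Let $\|x\|_{Y,r}\in[0,\infty]$ be the infimum of $\sum|\lambda_w|$ over all expansions $x=\sum\lambda_ww$ into $(Y,r)$-words. Then $\|x^\sigma\|_{Y,r}\le\|x\|_{Y,r}$ and $\|xy\|_{Y,r+r'}\le\|x\|_{Y,r}\|y\|_{Y,r'}$.

Throughout, $B$ is a \emph{$*$-dual semigroup}, i.e., a $*$-algebra with a $*$-homomorphism $\Lambda\colon B\to B\sqcup B$ such that $(\Lambda\sqcup\id)\Lambda=(\id\sqcup\Lambda)\Lambda$ and $(\id\sqcup0)\Lambda=\id=(0\sqcup\id)\Lambda$. For finite $\sigma$, let $\Lambda_\sigma\colon B\to B_\sigma$ be the iterated comultiplication, with $\Lambda_\emptyset=0$. For a weakly increasing map $p\colon\sigma\to[n]$, define the unital $*$-homomorphism
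\[
\Lambda_p\colon B_{[n]}\to B_\sigma,\quad b_i\mapsto\Lambda_{p^{-1}(i)}(b),\qquad\text{and put}\quad x[p]:=(\Lambda_px)^\sigma .
\]
By the counit property, sending all letters outside $\sigma'\subset\sigma$ to zero turns $\Lambda_p$ into $\Lambda_{p|\sigma'}$. Hence
\begin{equation}\label{eq:components}
\Lambda_px=\sum_{\sigma'\subset\sigma}x[p|\sigma'].
\end{equation}
Up to relabeling, $x[p]$ depends only on the multi-index $\nu=(|p^{-1}(i)|)_{i\in[n]}$, and we also denote it by $x[\nu]$.

We call $B$ \emph{conilpotent} if, for each $b\in B$, we have $b[\nu]=0$ for all large $\nu\in\N$. By \eqref{eq:components} and multiplicativity, each $x\in B_{[n]}$ then has only finitely many nonzero $x[\nu]$. The basic example is the free $*$-algebra on selfadjoint generators $x$ with the primitive comultiplication $\Lambda(x)=x_1+x_2$.

The next lemma takes over the role of the fundamental theorem for coalgebras.

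\begin{lemma}\label{lem:growth}
For every finite $Y\subset B$ and $r\in\N$ there are a finite $Y'\subset B$, $r'\in\N$ and $C$ such that
\[\|\Lambda_pw\|_{Y',r'}\le C^{|\sigma|}\]
for all $n$, all weakly increasing $p\colon\sigma\to[n]$ and all $(Y,r)$-words $w\in B_{[n]}$.
\end{lemma}

\begin{proof}
By submultiplicativity it is enough to find, for a single $b\in B$, a bound $\|\Lambda_{[k]}(b)\|_{Y_0,r_0}\le C_0^k$ for all $k\ge1$.

For an algebra $R$, the space $B\sqcup R$ is the direct sum, over the alternating sequences $u$ of the two factors, of spaces $B^{\otimes q'(u)}\otimes R^{\otimes q(u)}$. We write $e(y)$ for the element corresponding to $e\otimes y$. Expand $\Lambda(b)=\sum_ae_a(y_a)$ as a finite sum in which the $a$-th term lies in the summand $u_a$, and the $y_a$ belonging to the same summand are linearly independent. Let $L(R)\subset B\sqcup R$ be the span of all $e_a(y)$ with $y\in R^{\otimes q(u_a)}$. We claim that
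\begin{equation}\label{eq:transfer}
(\Lambda\sqcup\id)L(R)\subset L(B\sqcup R).
\end{equation}
Fix $a$ and $y$. Choose a functional $\vartheta$ which is $1$ on $y_a$ and $0$ on the other $y_{a'}$ with $u_{a'}=u_a$. Let $\Theta\colon(B\sqcup B)\sqcup B\to(B\sqcup B)\sqcup R$ be $\id\otimes\vartheta(\cdot)y$ on the summand $u_a$ and zero on the others. Then
\[
(\Lambda\sqcup\id)e_a(y)=\Theta(\Lambda\sqcup\id)\Lambda(b)=\Theta(\id\sqcup\Lambda)\Lambda(b)\in\Theta L(B\sqcup B).
\]
The space $L(B\sqcup B)$ is spanned by elements $e_{a'}(w_1\otimes w_2\otimes\cdots)$, with alternating words $w_i$ in the second and third factor. On such an element, $\Theta$ either vanishes or changes only the letters from the third factor. So the result lies in $L(B\sqcup R)$, which proves \eqref{eq:transfer}.

Take for $R$ the free algebra on $z_1,\dots,z_q$, where $q=q(u_a)$. By \eqref{eq:transfer}, $(\Lambda\sqcup\id)e_a(z_1\otimes\dots\otimes z_q)$ is a finite linear combination of terms $e_{a'}(w_1\otimes w_2\otimes\cdots)$, where the $w_i$ are words in the $z_j$ and in letters from the second factor. By homogeneity, we may assume that each $z_j$ occurs exactly once in each term. Fix one such identity for each $a$.

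Now $\Lambda_{[k+1]}=(\Lambda\sqcup\id)\Lambda_{[k]}$, with $\Lambda$ acting at the first site. Substituting words for the $z_j$, we see inductively that $\Lambda_{[k]}(b)$, $k\ge2$, is a combination of terms $e_a(w_1\otimes w_2\otimes\cdots)$ with words $w_i$ at the sites $2,\dots,k$. Each step multiplies the sum of the moduli of the coefficients by at most a constant. It adds a bounded number of letters from a fixed finite set at one new site, and it keeps the letters of the old words $w_i$. Expanding the finitely many $e_a$ finishes the proof.
\end{proof}

\section{Spreadable processes and their generators}\label{sec:generators}

\begin{definition}
Let $\Phi$ be a state on a unital $*$-algebra $\mathcal A$. A \emph{process} on $B$ is a family of $*$-homomorphisms $j_{s,t}\colon B\to\mathcal A$, $0\le s\le t$, with
\[j_{t,t}=0,\qquad(j_{r,s}\sqcup j_{s,t})\circ\Lambda=j_{r,t}.\]
We write $j_I=j_{s,t}$ for $I=[s,t)$. The process is \emph{spreadable} if, for non-overlapping intervals $I_1\le\dots\le I_n$, the state $\Phi\circ\unitization(j_{I_1}\sqcup\dots\sqcup j_{I_n})$ on $B_{[n]}$ depends only on the tuple of lengths $\mathbf t\in\R_+^n$, and does so in a pointwise continuous way. This state is denoted by $\Phi_{\mathbf t}$. Two spreadable processes are \emph{equivalent} if they have the same $\Phi_{\mathbf t}$.
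\end{definition}

By subdividing intervals, we see that equivalent processes have the same mixed moments. For the primitive comultiplication, a process is just a family of selfadjoint processes $X_t=j_{0,t}(x)$ starting at $0$. We call such processes \emph{additive}.

\begin{definition}
A \emph{spreadable functional} over a $*$-algebra $A$ is a linear functional $K$ on $A_\R$ which satisfies $K(1)=1$ and is invariant under relabelings. Equivalently, it is an arbitrary sequence of linear functionals on the spaces $A^{\langle n\rangle}$, $n\ge1$.

We call $K$ \emph{regular} if for all $Y,r$ there is a $C$ with $|K(w)|\le C^n$ for all $n$ and all $(Y,r)$-words $w$ with support $[n]$. A spreadable process is \emph{regular} if, in the same sense,
\[|\Phi_{\mathbf t}(w)|\le C^nt_1\cdots t_n\qquad\text{for }\mathbf t\in[0,1]^n.\]
A spreadable process on $B$, or a spreadable functional over $B$, is \emph{admissible} if it is regular or if $B$ is conilpotent.
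\end{definition}

In particular, admissibility is no restriction for additive processes.

\begin{lemma}\label{lem:generator}
For an admissible spreadable process, the limits
\[K(x):=\lim_{h\downarrow0}h^{-n}\Phi_{(h,\dots,h)}(x),\qquad x\in B^{\langle n\rangle},\]
exist and define an admissible spreadable functional, the \emph{generator}. For all $x\in B_{[n]}$,
\begin{equation}\label{eq:exp}
\Phi_{\mathbf t}(x)=\sum_{\nu\in\N_0^n}\frac{\mathbf t^\nu}{\nu!}K(x[\nu]).
\end{equation}
\end{lemma}

\begin{proof}
The states $\Phi_{(h,\dots,h)}$ combine to a spreadable state $\omega_h$. Cut the $i$-th interval into $N_i$ pieces of length $h$. Then \eqref{eq:components} gives
\begin{equation}\label{eq:binomial}
\Phi_{h\mathbf N}(x)=\sum_\nu\binom{\mathbf N}{\nu}\omega_h(x[\nu]),\qquad\mathbf N\in\N_0^n.
\end{equation}

We first show that $\mathbf t\mapsto\Phi_{\mathbf t}(x)$ extends to an entire function. If $B$ is conilpotent, \eqref{eq:binomial} shows that it is a polynomial on each of the nested lattices $\frac1{M!}\N_0^n$. These polynomials coincide, and continuity gives the claim. If the process is regular, Lemma~\ref{lem:growth} yields $|\omega_h(x[\nu])|\le C(Ch)^{|\nu|}$ for $h\le1$. Choose a sequence $h\to0$ along which every $h^{-|\nu|}\omega_h(x[\nu])$ converges to some $a_\nu$, and put $N_i=\lfloor t_i/h\rfloor$. Continuity and dominated convergence give $\Phi_{\mathbf t}(x)=\sum a_\nu\mathbf t^\nu/\nu!$ with $|a_\nu|\le C^{|\nu|+1}$.

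The remaining step uses only \eqref{eq:binomial} and the fact that the functions are entire. By \eqref{eq:binomial}, $\omega_h(x[\nu])$ is the $\nu$-th forward difference of $\Phi_{\mathbf t}(x)$ at $0$ with step $h$. Hence $h^{-|\nu|}\omega_h(x[\nu])$ tends to the $\nu$-th derivative at $0$. For $x\in B^{\langle n\rangle}$ we have $x[(1,\dots,1)]=x$, so $K$ exists, and \eqref{eq:exp} is the Taylor series. Regularity clearly passes from the process to $K$.
\end{proof}

\begin{example}\label{ex:irregular}
Admissibility cannot simply be dropped. Let $\unitization B=\C[u,u^{-1}]$ with $u$ unitary, let $B$ be the ideal generated by $u-1$, and let $\Lambda(u)=u_1u_2$. For a real random variable $V$, the process $j_{s,t}(u)=e^{\mathrm i(t-s)V}$ is spreadable. If $V$ is Cauchy distributed, then
\[h^{-2}\Phi_{(h,h)}\bigl((u_1-1)(u_2^{-1}-1)\bigr)=2h^{-2}(1-e^{-h})\]
diverges, so there is no generator. If $V$ has all moments, the generator exists but depends only on these moments, which need not determine the process.
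\end{example}

\section{Positivity and Sch\"urmann systems}\label{sec:positivity}

In this section $A$ is any $*$-algebra. Let $\tau\subset S\subset\R$ be finite. We call $x\in A_S$ \emph{anchored at $\tau$} if $x^\sigma=0$ unless $\sigma\supset\tau$. A \emph{$\tau$-shift} of $S$ is a strictly increasing map $g\colon S\to\R$ which fixes $\tau$ pointwise and satisfies $g(S)\cap S=\tau$.

\begin{definition}
A spreadable functional $K$ is \emph{conditionally positive} if
\[K\bigl(x^*g(x)\bigr)\ge0\]
for all finite $\tau\subset S\subset\R$, all $x\in A_S$ anchored at $\tau$, and all $\tau$-shifts $g$ of $S$.
\end{definition}

For $S=\tau=\{1\}$ this is the familiar condition $K(a^*a)\ge0$.

We say that $K$ \emph{ignores interleavings} if, for $x\in A^{\langle\sigma\rangle}$ and $y\in A^{\langle\sigma'\rangle}$, the number $K(x^*y)$ does not change when $x$ and $y$ are relabeled separately in such a way that $\tau=\sigma\cap\sigma'$ is fixed and remains the intersection of the supports. Any two such arrangements are connected by transpositions of a site $s\in\sigma\setminus\tau$ and a site $t\in\sigma'\setminus\tau$ which are neighbors in $\sigma\cup\sigma'$. So it suffices to check invariance under these.

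\begin{lemma}\label{lem:interleaving}
A conditionally positive $K$ is hermitian and ignores interleavings.
\end{lemma}

\begin{proof}
Let $x,y,\tau$ be as above and $S=\sigma\cup\sigma'$. For each $\tau$-shift $g$, the form $(u,v)\mapsto K(u^*g(v))$ is positive on anchored elements, hence hermitian:
\[K(x^*g(y))=\overline{K(y^*g(x))}.\]
If $g$ moves every site outside $\tau$ slightly to the right, this says $K(x^*y)=\overline{K(y^*x)}$. So $K$ is hermitian, and $K(x^*g(y))=K(g(x)^*y)$ for all $g$. Now let $s,t$ be neighbors as above; by hermiticity we may assume $s<t$. Modify the previous $g$ so that $t<g(s)<g(t)$. Then $x^*g(y)$ is a relabeling of $x^*y$, whereas in $g(x)^*y$ the two sites are transposed.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\omega_h$ be spreadable states such that $h^{-|\sigma|}\omega_h(x)\to K(x)$ for all $x\in A^{\langle\sigma\rangle}$ as $h\to0$ along some sequence. Then $K$ is conditionally positive.
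\end{lemma}

\begin{proof}
We begin by showing that a spreadable state $\omega$ ignores interleavings. Let $x,y,s,t$ be as above, and let $x_{(u)}$ be $x$ with the site $s$ moved to a point $u$ close to $t$. Choose such points $u_1<\dots<u_M<t<u_{M+1}<\dots<u_{2M}$ and put
\[z:=\frac1M\Bigl(\sum_{a\le M}x_{(u_a)}-\sum_{a>M}x_{(u_a)}\Bigr).\]
The numbers $\gamma_0=\omega(x_{(u)}^*x_{(u)})$ and $\gamma=\operatorname{Re}\omega(x_{(u)}^*x_{(u')})$, $u\ne u'$, do not depend on $u,u'$. Thus $\omega(z^*z)=2(\gamma_0-\gamma)/M\to0$. On the other hand, $\omega(z^*y)$ is, for every $M$, the difference of the two values to be compared. It vanishes by the Cauchy--Schwarz inequality.

Next, let $x\in A_S$ be anchored at $\tau$ and let $g$ be a $\tau$-shift. For $a\in[M]$, let $g_a$ add $a\delta$ to all sites outside $\tau$, where $\delta>0$ is small. By the first step, applied to the components of $x$, we have $\omega(g_a(x)^*g_b(x))=\omega(x^*g(x))$ for $a\ne b$. Positivity of $\omega$ on $\sum_ag_a(x)$ gives
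\[M\omega(x^*x)+M(M-1)\,\omega(x^*g(x))\ge0\]
for all $M$, so $\omega(x^*g(x))\ge0$.

Finally, put $x_h:=\sum_\sigma h^{|\tau|/2-|\sigma|}x^\sigma$. The support of $(x^\sigma)^*g(x^{\sigma'})$ has $|\sigma|+|\sigma'|-|\tau|$ points. Therefore $K(x^*g(x))=\lim\omega_h(x_h^*g(x_h))\ge0$.
\end{proof}

For pre-Hilbert spaces $E,E'$, let $\mathfrak a(E,E')$ be the algebra of matrices
\begin{equation}\label{eq:ito}
\begin{pmatrix}0&\zeta'^*&z\\0&T&\zeta\\0&0&0\end{pmatrix}
\end{equation}
with adjointable operators $z$ on $E$, $T$ on $E'$ and $\zeta,\zeta'\colon E\to E'$. Its involution is $(T,\zeta,\zeta',z)\mapsto(T^*,\zeta',\zeta,z^*)$. An \emph{operator-valued Sch\"urmann triple} is a $*$-homomorphism $a\mapsto(\rho(a),\eta(a),\eta(a^*),\psi(a))$ from $A$ to $\mathfrak a(E,E')$. Explicitly, $\rho$ is a $*$-representation, and $\eta,\psi$ are linear maps with
\begin{equation}\label{eq:triple}
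\eta(ab)=\rho(a)\eta(b),\qquad\psi(a^*b)=\eta(a)^*\eta(b),\qquad\psi(a^*)=\psi(a)^*.
\end{equation}
Being a homomorphism, a triple can be prescribed freely on the factors of a free product or on the generators of a free $*$-algebra. For $E=\C$ we get the usual Sch\"urmann triples.

\begin{definition}
A \emph{Sch\"urmann system} over $A$ consists of pre-Hilbert spaces $E_n$, $n\ge0$, a unit vector $\Omega\in E_0$, and, for all $0\le i\le n$, an operator-valued triple $(\rho_{n,i},\eta_{n,i},\psi_{n,i})$ with values in $\mathfrak a(E_n,E_{n+1})$. It is \emph{minimal} if the $E_n$ are spanned by the vectors obtained from $\Omega$ by repeatedly applying these operators and their adjoints.
\end{definition}

No relation between different triples is required. For a finite set $\tau$ and a site $s$, the index $(\tau,s)$ stands for
\[(n,i)=\bigl(|\tau\setminus s|,\ |\{r\in\tau:r<s\}|\bigr).\]
Given a system, we define vectors $\xi_\tau(x)\in E_{|\tau|}$ for $x\in A^{\langle\sigma\rangle}$ and $\tau\subset\sigma$. We put $\xi_\emptyset(1)=\Omega$ and, for $x\in A^{\langle\sigma\rangle}$ and $\tau\subset\sigma\cup s$,
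\begin{equation}\label{eq:recursion}
\xi_\tau(a_sx)=
\begin{cases}
\eta_{\tau,s}(a)\,\xi_{\tau\setminus s}(x)&s\notin\sigma,\ s\in\tau,\\
\psi_{\tau,s}(a)\,\xi_\tau(x)&s\notin\sigma,\ s\notin\tau,\\
\rho_{\tau,s}(a)\,\xi_\tau(x)&s\in\sigma,\ s\in\tau,\\
\eta_{\tau,s}(a^*)^*\,\xi_{\tau\cup s}(x)&s\in\sigma,\ s\notin\tau.
\end{cases}
\end{equation}
By \eqref{eq:triple} this respects the relation $a_sb_s=(ab)_s$, so $\xi_\tau$ is a well-defined linear map. It is invariant under simultaneous relabeling of $x$ and $\tau$. Minimality means that these vectors span the $E_n$. The \emph{generator of the system} is the spreadable functional $K(x):=\langle\Omega,\xi_\emptyset(x)\rangle$.

\begin{theorem}\label{thm:gns}
The generator of a Sch\"urmann system satisfies
\begin{equation}\label{eq:gram}
K(x^*y)=\bigl\langle\xi_{\sigma\cap\sigma'}(x),\xi_{\sigma\cap\sigma'}(y)\bigr\rangle,\qquad x\in A^{\langle\sigma\rangle},\ y\in A^{\langle\sigma'\rangle},
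\end{equation}
and is conditionally positive. Conversely, every conditionally positive spreadable functional is the generator of a minimal Sch\"urmann system, which is unique up to unitary equivalence.
\end{theorem}

\begin{proof}
Denote the right-hand side of \eqref{eq:gram} by $Q(x,y)$. We have $Q(x,a_sy)=Q(a_s^*x,y)$. Indeed, by \eqref{eq:recursion} this follows from $\psi(a)^*=\psi(a^*)$ if $s$ lies in neither support, from $\rho(a)^*=\rho(a^*)$ if it lies in both, and from the definition of the adjoint of $\eta$ otherwise. Hence $Q(x,y)=Q(1,x^*y)=K(x^*y)$. For anchored $x$ we get $K(x^*g(x))=\|\sum_\sigma\xi_\tau(x^\sigma)\|^2\ge0$.

Any two vectors $\xi_\tau(x),\xi_{\tau'}(y)\in E_n$ can be relabeled so that $\tau=\tau'=\sigma\cap\sigma'$. So $K$ determines their inner products, and \eqref{eq:recursion} determines the operators. This proves uniqueness.

Now let $K$ be conditionally positive. Let $\mathcal E_n$ be the direct sum of the spaces $A^{\langle\sigma\rangle}$ over all pairs $\tau\subset\sigma$ with $|\tau|=n$, and write $(x,\tau)$ for the elements of the summands. Given $(x,\tau)$ and $(y,\tau')$, relabel them so that $\tau=\tau'=\sigma\cap\sigma'$, and put
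\[\langle(y,\tau'),(x,\tau)\rangle:=K(y^*x).\]
This is well defined by Lemma~\ref{lem:interleaving}. It is positive, because finitely many elements can be relabeled to have the same $\tau$, and then their sum is anchored at $\tau$. Let $E_n$ be the quotient by the null space, and let $\Omega=(1,\emptyset)$.

Read the four lines of \eqref{eq:recursion}, with $(x,\tau)$ in place of $\xi_\tau(x)$, as definitions of operators between the $\mathcal E_n$. In the first two lines a new site $s$ must be chosen in the prescribed gap, and we choose it arbitrarily. Whatever the choices, we may relabel $(x,\tau)$ and $(y,\tau')$ so that the relevant site $s$ is the same for both, $\tau\setminus s=\tau'\setminus s=:\tau_0$, and no further sites are shared. Then $K(y^*a_sx)$ equals both sides of each of the identities
\begin{align*}
\langle(y,\tau_0\cup s),(a_sx,\tau_0\cup s)\rangle&=\langle(a^*_sy,\tau_0),(x,\tau_0)\rangle&&(s\in\sigma'\setminus\sigma),\\
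\langle(y,\tau_0),(a_sx,\tau_0)\rangle&=\langle(a^*_sy,\tau_0),(x,\tau_0)\rangle&&(s\notin\sigma\cup\sigma'),\\
\langle(y,\tau_0\cup s),(a_sx,\tau_0\cup s)\rangle&=\langle(a^*_sy,\tau_0\cup s),(x,\tau_0\cup s)\rangle&&(s\in\sigma\cap\sigma').
\end{align*}
So the operators have the required adjoints. Consequently they pass to the quotients, where they do not depend on the choices. For $a=b^*c$, the second line also equals $\langle(b_sy,\tau_0\cup s),(c_sx,\tau_0\cup s)\rangle$, which gives $\psi(b^*c)=\eta(b)^*\eta(c)$. The relations $\rho(a)\rho(b)=\rho(ab)$ and $\rho(a)\eta(b)=\eta(ab)$ are immediate. We have obtained a Sch\"urmann system with $\xi_\tau(x)=(x,\tau)$, so it is minimal and has generator $K$.
\end{proof}

\begin{observation}
Suppose that, for each $a$, the operators $\rho_{n,i}(a),\eta_{n,i}(a),\psi_{n,i}(a)$ are bounded uniformly in $n$ and $i$. Then $K$ is regular, because a $(Y,r)$-word with $n$ sites has at most $rn$ letters.
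\end{observation}

\section{The Fock space}\label{sec:fock}

Fix a minimal Sch\"urmann system over $A$ with generator $K$. We identify the $n$-element subsets of $\R_+$ with the simplex $\Delta_n=\{0\le t_1<\dots<t_n\}$. Let $\mathrm d\sigma$ be Lebesgue measure on each $\Delta_n$, with mass $1$ at $\emptyset$. We use the standard identity
\begin{equation}\label{eq:sumintegral}
\int\sum_{\tau\subset\sigma}f(\tau,\sigma\setminus\tau)\,\mathrm d\sigma=\iint f(\tau,\alpha)\,\mathrm d\tau\,\mathrm d\alpha .
\end{equation}
The \emph{Fock space} of the system is
\[\Gamma(E):=\bigoplus_{n\ge0}L^2(\Delta_n;\overline{E_n}),\]
with vacuum vector $\Omega\in E_0$.

\begin{definition}
A \emph{marked kernel} is a family $G(\sigma,\tau)\in A^{\langle\sigma\rangle}$, indexed by finite sets $\tau\subset\sigma\subset\R_+$, with the following properties.
\begin{itemize}
\item It vanishes unless $\sigma$ lies in a fixed interval $[0,T)$. There is a partition of $[0,T)$ into finitely many intervals such that $G(g(\sigma),g(\tau))=g(G(\sigma,\tau))$ for all relabelings $g$ which keep every point in its interval.
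\item $\|G(\sigma,\tau)\|_{Y,r}\le C^{|\sigma|+1}$ for some $Y,r,C$.
\item If $K$ is not regular, then $G(\sigma,\tau)=0$ for large $|\sigma|$.
\end{itemize}
A \emph{kernel} is a family $F(\sigma)\in A^{\langle\sigma\rangle}$ with the same properties.
\end{definition}

The kernels form a unital $*$-algebra with the pointwise involution and the first of the following two products:
\begin{align*}
(FF')(\sigma)&:=\sum_{\sigma_1\cup\sigma_2=\sigma}F(\sigma_1)F'(\sigma_2),\\
(F\cdot G)(\sigma,\tau)&:=\sum_{\sigma_1\cup\sigma_2=\sigma}F(\sigma_1)\,G\bigl(\sigma_2,\sigma_2\cap(\sigma_1\cup\tau)\bigr).
\end{align*}
The unions need not be disjoint, so each sum has $3^{|\sigma|}$ terms. The second product is an action on marked kernels, because both $F\cdot(F'\cdot G)$ and $(FF')\cdot G$ are given by
\[\sum_{\sigma_1\cup\sigma_2\cup\sigma_3=\sigma}F(\sigma_1)F'(\sigma_2)\,G\bigl(\sigma_3,\sigma_3\cap(\sigma_1\cup\sigma_2\cup\tau)\bigr).\]

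For every marked kernel there is a constant $C'$ with
\begin{equation}\label{eq:bound}
\|\xi_\tau(G(\sigma,\tau))\|\le C'^{\,|\sigma|+1}.
\end{equation}
If $K$ is regular, this follows from $\|\xi_\tau(w)\|^2=K(w^*g(w))$ for a $\tau$-shift $g$. Otherwise only finitely many words are involved, up to relabeling. The constant depends only on $Y,r,C$ and, in the second case, on the bound for $|\sigma|$. Since $\int_{\sigma\subset[0,T)}C^{|\sigma|}\,\mathrm d\sigma=e^{CT}$, all integrals below converge absolutely. In particular,
\[v_G(\tau):=\int\xi_\tau\bigl(G(\tau\cup\alpha,\tau)\bigr)\,\mathrm d\alpha\]
defines a vector in $\Gamma(E)$. Let $\mathcal D$ be the space of all $v_G$. It contains $\Omega$.

\begin{theorem}\label{thm:kernel}
The space $\mathcal D$ is dense in $\Gamma(E)$. The formula $\pi(F)v_G:=v_{F\cdot G}$ defines a unital $*$-representation of the algebra of kernels on $\mathcal D$, and
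\begin{equation}\label{eq:vacuum}
\langle\Omega,\pi(F)\Omega\rangle=\int K(F(\sigma))\,\mathrm d\sigma .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:gram} and \eqref{eq:sumintegral},
\begin{align*}
\langle v_H,v_G\rangle&=\iiint K\bigl(H(\tau\cup\alpha,\tau)^*G(\tau\cup\beta,\tau)\bigr)\,\mathrm d\alpha\,\mathrm d\beta\,\mathrm d\tau\\
&=\int\sum_{\sigma_1\cup\sigma_2=\sigma}K\bigl(H(\sigma_1,\sigma_1\cap\sigma_2)^*G(\sigma_2,\sigma_1\cap\sigma_2)\bigr)\,\mathrm d\sigma .
\end{align*}
Hence both $\langle v_H,v_{F\cdot G}\rangle$ and $\langle v_{F^*\cdot H},v_G\rangle$ are equal to
\[
\int\sum_{\sigma_1\cup\sigma_2\cup\sigma_3=\sigma}K\Bigl(H\bigl(\sigma_1,\sigma_1\cap(\sigma_2\cup\sigma_3)\bigr)^*F(\sigma_2)\,G\bigl(\sigma_3,\sigma_3\cap(\sigma_1\cup\sigma_2)\bigr)\Bigr)\mathrm d\sigma .
\]
Taking $H=F\cdot G$, we see that $v_G=0$ implies $v_{F\cdot G}=0$. So $\pi$ is a well-defined $*$-representation, and \eqref{eq:vacuum} is a special case of the last formula.

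To prove density, let $x\in A^{\langle N\rangle}$ and $\tau\subset[N]$, and let $J_1<\dots<J_N$ be bounded intervals. Put $G(g([N]),g(\tau))=g(x)$ whenever $g(i)\in J_i$ for all $i$, and $G=0$ otherwise. Then
\begin{equation}\label{eq:box}
v_G=\Bigl(\prod_{i\notin\tau}|J_i|\Bigr)\,1_{\prod_{i\in\tau}J_i}\otimes\xi_\tau(x).
\end{equation}
The intervals $J_i$, $i\in\tau$, can be prescribed arbitrarily as long as they have positive distance from each other and from $0$. By minimality, these vectors are total.
\end{proof}

For an interval $I$ and $a\in A$, let $X_I(a):=\pi(F)$, where $F(\{s\})=a_s$ for $s\in I$ and $F$ vanishes on all other sets. Then
\[(F\cdot G)(\sigma,\tau)=\sum_{s\in\sigma\cap I}a_s\bigl(G(\sigma\setminus s,\tau\setminus s)+G(\sigma,\tau\cup s)\bigr).\]
Distinguishing $s\in\tau$ from $s\notin\tau$, we obtain from \eqref{eq:recursion} and \eqref{eq:sumintegral}
\begin{equation}\label{eq:fundamental}
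\begin{split}
(X_I(a)v)(\tau)={}&\sum_{s\in\tau\cap I}\bigl(\eta_{\tau,s}(a)v(\tau\setminus s)+\rho_{\tau,s}(a)v(\tau)\bigr)\\
&+\int_I\bigl(\eta_{\tau,s}(a^*)^*v(\tau\cup s)+\psi_{\tau,s}(a)v(\tau)\bigr)\,\mathrm ds
\end{split}
\end{equation}
for $v\in\mathcal D$. Here the coefficients are understood as their closures, which commute with the absolutely convergent integrals over $\alpha$.

We now return to dual semigroups. For $b\in B$ and $\nu\in\N$, fix an expansion of $b[\nu]$ into $(Y,r)$-words with support $[\nu]$ whose coefficients have absolute sum at most $C^\nu$, with $Y,r,C$ independent of $\nu$ (Lemma~\ref{lem:growth}). If $b[\nu]=0$, take the empty expansion. We write $b[\nu](X_{I_1},\dots,X_{I_\nu})$ for the operator obtained by replacing each letter $y_i$ with $X_{I_i}(y)$.

\begin{theorem}\label{thm:realization}
Let $\theta\colon B\to A$ be a $*$-homomorphism, applied to words letter by letter. Assume that $K$ is regular or that $B$ is conilpotent. Put
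\[j_I(b):=\pi(F_{I,b}),\qquad F_{I,b}(\sigma):=\begin{cases}\theta\bigl((\Lambda_\sigma b)^\sigma\bigr)&\sigma\subset I,\\0&\text{otherwise.}\end{cases}\]
\begin{enumerate}
\item In the vacuum state, $j$ is an admissible spreadable process with generator $K\circ\theta$.
\item Write $X_I(b)$ for $X_I(\theta(b))$, and cut $I$ into $N$ equal intervals $I_1<\dots<I_N$. Then, strongly on $\mathcal D$,
\begin{align*}
j_I(b)&=\lim_{N\to\infty}\sum_{\nu\ge1}\ \sum_{i_1<\dots<i_\nu}b[\nu](X_{I_{i_1}},\dots,X_{I_{i_\nu}}),\\
X_I(b)&=\lim_{N\to\infty}\sum_{i=1}^Nj_{I_i}(b).
\end{align*}
The $j_I(b)$ and the $X_I(b)$ generate the same closed subspace from $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
We suppress $\theta$ in the notation.

(1) Fix intervals $I_1\le\dots\le I_n$ with lengths $\mathbf t$. For $\sigma\subset\bigcup I_i$, let $p_\sigma\colon\sigma\to[n]$ assign to each point the number of its interval. For $x\in B_{[n]}$ put $F_x(\sigma)=x[p_\sigma]$, and $F_x=0$ on all other sets. This is a kernel by Lemma~\ref{lem:growth} and our assumption. By \eqref{eq:components}, $x\mapsto F_x$ is a unital $*$-homomorphism, and it maps $b_i$ to $F_{I_i,b}$. For two adjacent intervals, coassociativity and the counit property give $F_{\Lambda(b)}=F_{I_1\cup I_2,b}$. Thus $j$ is a process.

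The sets $\sigma$ with $\nu_i$ points in $I_i$ have measure $\mathbf t^\nu/\nu!$, so \eqref{eq:vacuum} turns into \eqref{eq:exp}. It follows that $j$ is spreadable. For $x\in B^{\langle n\rangle}$, only multi-indices with all $\nu_i\ge1$ contribute to \eqref{eq:exp}, so the generator is $K$. If $K$ is regular and $w$ is a $(Y,r)$-word with support $[n]$, Lemma~\ref{lem:growth} gives $|K(w[\nu])|\le C^{|\nu|}$, with $C$ depending only on $Y,r$. Therefore
\[|\Phi_{\mathbf t}(w)|\le\prod_i(e^{Ct_i}-1)\le e^{Cn}t_1\cdots t_n\qquad\text{for }\mathbf t\in[0,1]^n.\]

(2) Suppose that kernels $F_N$ satisfy the defining bounds uniformly in $N$ and that, for each $\sigma$, we have $F_N(\sigma)=F(\sigma)$ for large $N$. Then $\pi(F_N)\to\pi(F)$ strongly on $\mathcal D$, by \eqref{eq:bound} and dominated convergence. This kind of convergence of kernels is preserved by products, so the last assertion will follow from the two limits.

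Let $w$ be a $(Y,r)$-word with support $[\nu]$. The kernel of $w(X_{I_{i_1}},\dots,X_{I_{i_\nu}})$, evaluated at $\sigma$, is the sum over all ways to place the letters on points of $\sigma$, each in its prescribed interval, so that every point is used. This sum is empty unless $\sigma$ meets exactly the intervals $I_{i_1},\dots,I_{i_\nu}$, each in at most $r$ points. It consists of at most $r^{r\nu}$ $(Y,r)$-words. So the kernels of the first approximating sequence satisfy uniform bounds. As soon as the points of $\sigma\subset I$ lie in different intervals $I_i$, their value is $(\Lambda_\sigma b)^\sigma$.

The kernel of $\sum_ij_{I_i}(b)$ equals $(\Lambda_\sigma b)^\sigma$ if $\sigma$ lies in a single $I_i$, and $0$ otherwise. For each $\sigma$ it eventually agrees with the kernel of $X_I(b)$.
\end{proof}

The first limit in (2) consists of Riemann sums for the Picard series of the equation $\mathrm dj=j\star\mathrm dX$. Part (2) is the counterpart of the transformation theorem of Sch\"urmann, Skeide \& Volkwardt \cite{SSV10} for $*$-bialgebras.

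\begin{theorem}\label{thm:main}
Let $B$ be a $*$-dual semigroup. Passing to generators gives bijections between
\begin{enumerate}
\item equivalence classes of admissible spreadable processes on $B$,
\item admissible conditionally positive spreadable functionals over $B$,
\item unitary equivalence classes of minimal Sch\"urmann systems over $B$ with admissible generator.
\end{enumerate}
Every admissible spreadable process is equivalent to the process of Theorem~\ref{thm:realization}, with $\theta=\id$, on the Fock space of its Sch\"urmann system.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:generator}, an admissible process has an admissible generator which determines it up to equivalence. The generator is conditionally positive by Lemma~\ref{lem:limit}. Theorem~\ref{thm:gns} is the bijection between (2) and (3). Theorem~\ref{thm:realization} shows that every functional in (2) is the generator of an admissible process on the Fock space.
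\end{proof}

\begin{corollary}\label{cor:additive}
Every spreadable additive process is equivalent to one of the form \eqref{eq:intro}. For each component and all $0\le i\le n$, the data consist of an adjointable operator $\eta_{n,i}\colon E_n\to E_{n+1}$ and symmetric operators $\rho_{n,i}$ on $E_{n+1}$ and $\psi_{n,i}$ on $E_n$. Minimal data are unique up to unitary equivalence, and arbitrary data define a spreadable additive process.
\end{corollary}

\begin{proof}
The free $*$-algebra with the primitive comultiplication is conilpotent, and triples on it can be prescribed freely on the generators. For a generator $x$ we have $j_I(x)=X_I(x)$, which is given by \eqref{eq:fundamental}. Data which are not minimal can be replaced with their minimal part.
\end{proof}

The same list describes limits of random walks, in the spirit of the limit theorem of Speicher \& von Waldenfels \cite{SpvW94}.

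\begin{corollary}
For each $N$, let $\omega_N$ be the distribution of a spreadable sequence of random variables $k_1,k_2,\dots$ on $B$. Suppose that $N^n\omega_N(x)\to K(x)$ for all $x\in B^{\langle n\rangle}$. If $B$ is not conilpotent, suppose also that for all $Y,r$ there is a $C$ with $|\omega_N(w)|\le(C/N)^n$ for all $N,n$ and all $(Y,r)$-words with support $[n]$. Then the convolution products $k_{\lfloor Ns\rfloor+1}\star\dots\star k_{\lfloor Nt\rfloor}$, where $k\star k'=(k\sqcup k')\circ\Lambda$, converge in mixed moments to the Fock space process with generator $K$.
\end{corollary}

\begin{proof}
The functional $K$ is admissible, and it is conditionally positive by Lemma~\ref{lem:limit}. The joint distributions of the increments are $\sum_\nu\binom{\mathbf N}{\nu}\omega_N(x[\nu])$ with $\mathbf N/N\to\mathbf t$. These sums are finite or, by Lemma~\ref{lem:growth}, dominated, so they converge to \eqref{eq:exp}.
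\end{proof}

\begin{remark}
The space $E_0$ corresponds to the mixing variable in B\"uhlmann's theorem. If $P$ and $Q$ are polynomials in increments over disjoint sets of times, then $P\Omega$ and $Q\Omega$ can both be nonzero only at $\tau=\emptyset$. Hence $\Phi(P^*Q)=\langle(P\Omega)(\emptyset),(Q\Omega)(\emptyset)\rangle$. Together with \eqref{eq:gram}, this shows that all such expectations factorize if and only if $E_0=\C\Omega$.
\end{remark}

\section{Multivariate universal products}\label{sec:universal}

We use the terminology of \cite{Ger21}. An $m$-faced algebra is a free product $A=A^1\sqcup\dots\sqcup A^m$. An $m$-$d$-universal product $\odot$ assigns to $\C^d$-valued functionals on two $m$-faced algebras a common extension to their free product, associatively and naturally with respect to homomorphisms which preserve faces. A \emph{restricted state} is a functional whose components extend to states on the unitization, and $\odot$ is \emph{positive} if it preserves restricted states. A \emph{restricted generating functional} has hermitian components $\psi_l$ with $\psi_l(a^*a)\ge0$. Fix a positive product $\odot$ and a component $k\in[d]$. We need two known results.

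The first is the structure theorem of Manzel \& Sch\"urmann, combined with their result that wrong-ordered coefficients vanish for positive products \cite[Theorem~4.2 and Section~4]{MaSc17}. Call a word \emph{pure} if each letter lies in a single face, and call its sequence of sites and faces its \emph{pattern}. For a pure word $w$ with support $[n]$,
\begin{equation}\label{eq:structure}
(\varphi_1\odot\dots\odot\varphi_n)_k(w)=\sum_{P,\ell}\gamma_{P,\ell}\prod_{\beta\in P}\varphi_{s(\beta),\ell(\beta)}(w|_\beta).
\end{equation}
Here $P$ runs through the partitions of the positions in $w$ for which each block $\beta$ belongs to a single site $s(\beta)$, and $\ell$ runs through the maps $P\to[d]$. The element $w|_\beta$ is the product of the letters in $\beta$ in their original order. The coefficients depend only on $k,P,\ell$ and the pattern.

The second is the Schoenberg correspondence of \cite{Ger21}. If $\psi$ is a restricted generating functional on a $*$-$m$-faced dual semigroup, then $\varphi_t=\exp_\odot(t\psi)$ is a convolution semigroup of restricted states. By construction, $t\mapsto\varphi_t(b)$ is entire and $\varphi_t(b)=t\psi(b)+O(t^2)$.

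Let $\alpha(w,\ell)$, $\ell\in[d]^n$, be the \emph{highest coefficients}, i.e., those for which $P$ has one block per site. Write $w|_s$ for the product of the letters at the site $s$. Whenever $\varphi_h=h\psi+o(h)$ pointwise, \eqref{eq:structure} gives
\begin{equation}\label{eq:Kpsi}
K_\psi(w):=\lim_{h\to0}h^{-n}(\varphi_h^{\odot n})_k(w)=\sum_{\ell\in[d]^n}\alpha(w,\ell)\prod_{s=1}^n\psi_{\ell_s}(w|_s).
\end{equation}
This defines a spreadable functional, compatible with homomorphisms which preserve faces.

\begin{lemma}\label{lem:Kpsi}
Let $\psi$ be a restricted generating functional on an $m$-faced $*$-algebra $A$. Then $K_\psi$ is conditionally positive, and $K_\psi(u_sv_t)=\psi_k(u)\psi_k(v)$ for $u,v\in A$ and $s\ne t$.
\end{lemma}

\begin{proof}
The algebra $A$ is a quotient of a free $m$-faced $*$-algebra, which carries the primitive comultiplication. So we may assume that $A$ is a dual semigroup and use the restricted states $\varphi_h=\exp_\odot(h\psi)$ in \eqref{eq:Kpsi}. The first claim then follows from Lemma~\ref{lem:limit}.

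For the second claim it suffices to show that $\omega=(\varphi\odot\varphi')_k$ satisfies $\omega(uv)=\varphi_k(u)\varphi'_k(v)$ for restricted states $\varphi,\varphi'$; the other order follows by taking adjoints. (For $m=d=1$, compare \cite{BGSc05}.) By naturality, we may assume that every face of the first algebra is the direct sum, over $l\in[d]$, of the algebras of adjointable operators on the GNS spaces of the $\varphi_l$. Here $\varphi_l$ is computed by multiplying out in the $l$-th summand. We assume the same for the second algebra.

Let $u',v'$ be the operators obtained by multiplying out $u,v$ in the $k$-th summand, regarded as letters in the first face. Then $(u-u')^*$ and $v-v'$ are null vectors for $\omega$. Hence $\omega(uv)=\omega(u'v')$, which by \eqref{eq:structure} equals $\gamma\,\varphi_k(u)\varphi'_k(v)$ for a universal constant $\gamma$. If $u',v'$ are the units of the $k$-th summands, they are projections with expectation $1$, so $\omega(u'v')=1$. Thus $\gamma=1$.
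\end{proof}

\begin{definition}
A \emph{ladder} consists of pre-Hilbert spaces $E_\ell$, indexed by $\ell\in[d]^n$, $n\ge0$, a unit vector $\Omega\in E_\emptyset$, and adjointable partial isometries
\[c^{f,l}_{\ell,i}\colon E_\ell\to E_{(\ell_1,\dots,\ell_i,l,\ell_{i+1},\dots,\ell_n)},\qquad f\in[m],\ l\in[d],\ 0\le i\le n.\]
We require that the $E_\ell$ are spanned by the vectors obtained from $\Omega$ by applying these operators and their adjoints.
\end{definition}

For a pure word $w$ with support $[n]$ and $\ell\in[d]^n$, define an operator $c(w,\ell)$ on $E_\emptyset$ as follows. At each site, replace the rightmost letter with $c$, the leftmost letter with $c^*$, and the letters in between with $cc^*$. Replace a letter which is alone at its site with $c^*c$. The upper indices are the face of the letter and the label $\ell_s$ of its site. The lower indices record the labels of the other sites which occur on both sides of the letter, and the position of $s$ among them.

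Let $D=(D_1,\dots,D_d)$ be nonzero pre-Hilbert spaces. Let $M(D)$ be the $m$-faced $*$-algebra all of whose faces are copies of $\bigoplus_l\mathfrak a(\C,D_l)$. The $l$-th summand of the face $f$ is spanned by elements
\[a^+_{f,l}(\zeta),\qquad a^\circ_{f,l}(T),\qquad a^-_{f,l}(\zeta')=a^+_{f,l}(\zeta')^*,\qquad a^{\mathrm t}_{f,l},\]
corresponding to the four entries in \eqref{eq:ito}. They multiply according to the quantum It\^o table. Multiplying out in the $l$-th summand and taking the entry $z$ defines the component $\varepsilon_l$ of a restricted generating functional $\varepsilon$ on $M(D)$.

A ladder gives a Sch\"urmann system over $M(D)$ on the spaces
\[E_n(D):=\bigoplus_{\ell\in[d]^n}D_{\ell_1}\otimes\dots\otimes D_{\ell_n}\otimes E_\ell .\]
To an element $(T,\zeta,\zeta',z)$ in the $l$-th summand of the face $f$ we assign, with $c=c^{f,l}_{\ell,i}$,
\begin{equation}\label{eq:laddersystem}
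\eta_{n,i}=\zeta^{(i+1)}\otimes c,\qquad\rho_{n,i}=T^{(i+1)}\otimes cc^*,\qquad\psi_{n,i}=z\otimes c^*c.
\end{equation}
Here $\zeta^{(i+1)}$ inserts $\zeta$ as the $(i+1)$-th tensor factor. The operator $T^{(i+1)}$ acts on that factor, and $\rho_{n,i}$ is zero where the label of that factor is not $l$. Because $cc^*c=c$, these are triples on each face, so they extend to $M(D)$. The system is minimal, since the letters $a^\pm$ produce every elementary tensor whose last factor is a monomial in $c,c^*$ applied to $\Omega$. By \eqref{eq:recursion}, its generator is given on pure words by
\begin{equation}\label{eq:laddergenerator}
w\mapsto\sum_{\ell\in[d]^n}\langle\Omega,c(w,\ell)\Omega\rangle\prod_{s=1}^n\varepsilon_{\ell_s}(w|_s).
\end{equation}
This generator is regular. Indeed, after expanding the letters it suffices to consider pure $(Y,r)$-words. For these, the $w|_s$ range over a finite set, and $|\langle\Omega,c(w,\ell)\Omega\rangle|\le1$.

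The Fock space of this system is the Hilbert space
\[\Gamma(D)=\bigoplus_{n\ge0}\bigoplus_{\ell\in[d]^n}L^2(\Delta_n)\otimes\overline{D_{\ell_1}}\otimes\dots\otimes\overline{D_{\ell_n}}\otimes\overline{E_\ell}.\]
Applying $X_I$ to $a^+_{f,l},a^\circ_{f,l},a^-_{f,l},a^{\mathrm t}_{f,l}$ gives its \emph{creation}, \emph{preservation}, \emph{annihilation} and \emph{time operators}. Each of them is one of the four terms in \eqref{eq:fundamental}.

Now let $\psi$ be a restricted generating functional on a $*$-$m$-faced dual semigroup $B$. The usual GNS construction for the form $\psi_l(a^*b)$ completes each $\psi_l$ to a Sch\"urmann triple $(\rho_l,\eta_l,\psi_l)$ on a space $D_l$, which we may enlarge to be nonzero. For $b\in B^f$ put
\[\theta(b):=\sum_{l=1}^d\Bigl(a^+_{f,l}(\eta_l(b))+a^\circ_{f,l}(\rho_l(b))+a^-_{f,l}(\eta_l(b^*))+\psi_l(b)\,a^{\mathrm t}_{f,l}\Bigr).\]
This defines a $*$-homomorphism $\theta\colon B\to M(D)$ which preserves faces and satisfies $\varepsilon\circ\theta=\psi$.

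\begin{theorem}\label{thm:universal}
Let $\odot$ be a positive $m$-$d$-universal product and $k\in[d]$.
\begin{enumerate}
\item There is a ladder, unique up to unitary equivalence, such that
\[\alpha(w,\ell)=\langle\Omega,c(w,\ell)\Omega\rangle\qquad\text{for all }w,\ell.\]
\item For every $D$, the vacuum is cyclic in $\Gamma(D)$ for the creation and annihilation operators.
\item For every $B$ and $\psi$ as above, the process $j$ on $\Gamma(D)$ which Theorem~\ref{thm:realization} associates with $\theta$ is regular and has the joint distributions
\[\Phi_{\mathbf t}=\bigl(\exp_\odot(t_1\psi)\odot\dots\odot\exp_\odot(t_n\psi)\bigr)_k.\]
\end{enumerate}
Thus the direct sum over $k$ of these processes, with its $d$ vacuum states, is the $\odot$-L\'evy process generated by $\psi$. It is obtained from creation, preservation, annihilation and time operators as in Theorem~\ref{thm:realization}\,(2).
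\end{theorem}

\begin{proof}
(1) Put $M=M(\C,\dots,\C)$. By Lemma~\ref{lem:Kpsi} and Theorem~\ref{thm:gns}, $K_\varepsilon$ is the generator of a minimal Sch\"urmann system $(E_n)$ over $M$. Fix $f,l,n,i$, and write $a^\pm=a^\pm_{f,l}(1)$ and $a^\circ=a^\circ_{f,l}(1)$. Put $c:=\eta_{n,i}(a^+)$. Since $a^-a^+=a^{\mathrm t}_{f,l}$, we have $\psi_{n,i}(a^{\mathrm t}_{f,l})=c^*c$. We claim that
\begin{equation}\label{eq:range}
\rho_{n,i}(a^\circ)=cc^*.
\end{equation}

Let $x,y$ be pure words whose supports intersect in a set $\tau$ of $n+1$ points, and let $s$ be the $(i+1)$-th point of $\tau$. Let $x'$ be $x$ with the site $s$ moved to a new site $s'$ immediately to the right of $s$. By \eqref{eq:recursion} and \eqref{eq:gram},
\begin{align*}
\langle\xi_\tau(x),\rho_{n,i}(a^\circ)\xi_\tau(y)\rangle&=K_\varepsilon(x^*a^\circ_sy),\\
\langle c^*\xi_\tau(x),c^*\xi_\tau(y)\rangle&=K_\varepsilon(x'^*a^+_{s'}a^-_sy).
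\end{align*}
We compute the second number from the limit in \eqref{eq:Kpsi}, with $\varphi_h=h\varepsilon$. By associativity, $s$ and $s'$ may be treated as a single site carrying the algebra $M\sqcup M$ and the functional $h\varepsilon\odot h\varepsilon$. Then $a^+_{s'}a^-_s$ is one letter in the face $f$, and the word has the same pattern as $x^*a^\circ_sy$. In \eqref{eq:structure}, the block containing this letter contributes $O(h^2)$, and every other block contributes $O(h)$. So only the highest coefficients of this pattern survive in the limit. With $u=x|_s$ and $v=y|_s$, Lemma~\ref{lem:Kpsi} shows that the merged site with label $l'$ contributes the factor
\[\varepsilon_{l'}(u^*a^+)\,\varepsilon_{l'}(a^-v)=\varepsilon_{l'}(u^*a^\circ v).\]
The equality is read off from the scalar matrices \eqref{eq:ito}. Hence the two numbers agree, and \eqref{eq:range} follows by minimality.

In particular $cc^*c=\eta_{n,i}(a^\circ a^+)=c$, so $c$ is a partial isometry. Let $E_\ell\subset E_{|\ell|}$ be the smallest subspaces such that $\Omega\in E_\emptyset$, each $c$ maps $E_\ell$ into $E_{\ell'}$, and $c^*$ maps $E_{\ell'}$ into $E_\ell$, where $\ell'$ arises from $\ell$ by inserting $l$ after position $i$. This is a ladder.

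Given $w$ and $\ell$, form the word $w'$ over $M$ with the same pattern whose letters at the site $s$ lie in the summand $\ell_s$ and are $a^-,a^\circ,\dots,a^\circ,a^+$, or $a^{\mathrm t}$ if there is only one. Then $K_\varepsilon(w')=\alpha(w,\ell)$ by \eqref{eq:Kpsi}. On the other hand, $K_\varepsilon(w')=\langle\Omega,c(w,\ell)\Omega\rangle$ by \eqref{eq:recursion} and \eqref{eq:range}. Uniqueness holds because the inner product of any two monomial vectors in the same space of a ladder is of the form $\langle\Omega,c(w,\ell)\Omega\rangle$.

(2) The space $E_n(D)$ is spanned by vectors $\xi_\tau(w)$, where $w$ has support $[N]$, has a single letter $a^+$ at each site of $\tau$, and has two letters $a^-,a^+$, in this order, at each other site. By \eqref{eq:laddersystem}, $\psi_{n,i}$ vanishes on $a^+$ and $\rho_{n,i}$ vanishes on $a^-$. Hence $\xi_{\tau'}(w)=0$ for $\tau'\ne\tau$.

Given intervals $J_1<\dots<J_N$, let $F$ be the kernel which equals $g(w)$ on the sets $g([N])$ with $g(i)\in J_i$ for all $i$, and which vanishes elsewhere. Then $\pi(F)\Omega$ is the vector \eqref{eq:box} with $x=w$, and these vectors are total. By the argument for Theorem~\ref{thm:realization}\,(2), $\pi(F)$ is the strong limit of the sums $\sum w(X_{I_1},\dots,X_{I_N})$, where $I_i$ runs through the pieces of finer and finer partitions of $J_i$.

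(3) By (1), \eqref{eq:Kpsi} and \eqref{eq:laddergenerator}, the system \eqref{eq:laddersystem} has the regular generator $K_\varepsilon$. Hence $j$ is regular and has the generator $K_\varepsilon\circ\theta=K_\psi$.

Let $\varphi_t=\exp_\odot(t\psi)$. The functionals $(\varphi_{t_1}\odot\dots\odot\varphi_{t_n})_k$ are entire in $\mathbf t$ by \eqref{eq:structure}. They satisfy \eqref{eq:binomial} by associativity, naturality and the semigroup property. By the last step in the proof of Lemma~\ref{lem:generator}, they are given by \eqref{eq:exp} with $K=K_\psi$. So they are the joint distributions of $j$.
\end{proof}

\section{Outlook: Brownian motions and deformed Fock spaces}\label{sec:outlook}

For $m=d=1$ we write $E_n$ and $c_{n,i}$ for the ladder. The familiar Fock spaces arise as follows.
\begin{itemize}
\item The boson Fock space has $E_n=\C$ and $c_{n,i}=1$.
\item The monotone and antimonotone Fock spaces have $E_n=\C$, with $c_{n,i}=1$ at one end ($i=0$ or $i=n$) and $0$ otherwise.
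\item The Boolean Fock space has $E_0=E_1=\C$, $c_{0,0}=1$, and $E_n=0$ for $n\ge2$.
\item For the full Fock space, $E_n$ has an orthonormal basis indexed by the $n!$ ways of stacking $n$ particles, and $c_{n,i}$ puts the new particle on top. A second face which puts it at the bottom gives bifreeness.
\end{itemize}

Theorem~\ref{thm:universal} applies equally to the continuous families of \cite{GHU23}, and to the exceptional products of \cite{GVa24} provided that they are positive. Consider the two-faced Gaussian functional on the generators $x,x^*,y,y^*$ from the last section of \cite{Ger21}. Its triple has $D=\C$, $\rho=0$, $\eta(x^*)=\eta(y^*)=1$ and $\eta(x)=\eta(y)=0$. So, for every positive two-faced product, $j_I(x^*)$ and $j_I(y^*)$ are the two creation operators on $\Gamma(\C)$, and $\Gamma(\C)$ is the GNS space of the Brownian motion. This is the kind of realization anticipated there.

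A ladder need not come from a universal product. Our construction shows that \emph{every} ladder turns every restricted generating functional on every $*$-$m$-faced dual semigroup into a regular spreadable process. For instance, let $|q|<1$, and define the inner product of two stacks to be $q^\iota$, where $\iota$ is the number of pairs which they order differently. This is positive definite \cite{BoSp91}, and putting a new particle on top is still an isometry. The resulting Fock space is the $q$-Fock space. We obtain $q$-analogues of L\'evy processes on all dual semigroups, although no $q$-convolution is used.

\begin{problem}
Two cases are not covered by our results.
\begin{enumerate}
\item Which spreadable processes that are not admissible can be realized on a Fock space? Example~\ref{ex:irregular} shows that they cannot be classified by generators.
\item What is the structure of additive processes with spreadable increments on a bounded time interval? Classically, the Brownian bridge appears here \cite{Kal05}, and the averaging in Lemma~\ref{lem:limit} is no longer available.
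\end{enumerate}
\end{problem}

\end{document}
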